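\documentclass[a4paper,10pt]{article}

\usepackage[T1]{fontenc}
\usepackage{amsfonts,amsmath,amssymb,amsthm}

\title{A short proof of the abstract inhomogeneous\\ Strichartz estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Hi}{\mathcal{H}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\norm}[1]{\left\Vert{#1}\right\Vert}
\newcommand{\ip}[2]{\left\langle#1,\,#2\right\rangle}
\newcommand{\tq}{\widetilde{q}}
\newcommand{\tth}{\widetilde{\theta}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\st}[2]{L^{#1}(\R;#2)}

\begin{document}

\maketitle

\begin{abstract}
\noindent We give a short proof of R. Taggart's inhomogeneous Strichartz estimates, for every interpolation couple and in the full range of exponents. The kernel of the underlying bilinear form is bounded by a product of two scalar factors. One is handled by H\"older's inequality and the other by a convolution inequality. The proof uses no decomposition in time and quotes no interpolation theorem. Nor does it assume the theorem of M. Keel and T. Tao, whose endpoint estimate is obtained along the way.
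\end{abstract}

\section{Introduction}\label{s:intro}

The subject of this paper is the spacetime integrability of solutions to forced dispersive equations. The model case is the Schr\"odinger problem
\[iu'(t)+\Delta u(t)=F(t),\qquad u(0)=0,\]
which is solved by $u(t)=-i\int_0^te^{i(t-s)\Delta}F(s)\,\dd s$. An \textit{inhomogeneous Strichartz estimate} for this problem is an inequality
\[\norm{u}_{\st{q}{L^r(\R^n)}}\lesssim\norm{F}_{\st{\tq'}{L^{\widetilde r'}(\R^n)}}.\]
Such inequalities go back to R. Strichartz \cite{rS77}. M. Keel and T. Tao \cite{KT98} completed their proof for the exponents that also occur in estimates for the unforced equation. Further exponents were found by T. Cazenave and F. Weissler \cite{CW92} and T. Kato \cite{tK94}, and a much larger range by D. Foschi \cite{dF05} and M. Vilela \cite{mV07}. R. Taggart \cite{rT08} then established this range in the following abstract setting of \cite[Section 10]{KT98}, which also covers the wave equation in Besov spaces.

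Let $\Hi$ be a Hilbert space, $(\B_0,\B_1)$ a Banach interpolation couple and $\sigma$ a positive number. Throughout, $\{U(t):t\in\R\}$ is a family of operators from $\Hi$ to $\B_0^*$, with adjoints $U(t)^*:\B_0\to\Hi$, that obeys the \textit{energy estimate}
\begin{equation}\label{est:energy}
\norm{U(t)f}_{\B_0^*}\lesssim\norm{f}_{\Hi}\qquad\forall f\in\Hi\quad\forall t\in\R
\end{equation}
and the \textit{dispersive estimate}
\begin{equation}\label{est:dispersive}
\norm{U(s)U(t)^*g}_{\B_1^*}\lesssim|t-s|^{-\sigma}\norm{g}_{\B_1}
\qquad\forall g\in\B_0\cap\B_1\quad\forall s\neq t.
\end{equation}
When $F\in\st{1}{\B_0}$, put
\[T^*F=\int_{\R}U(s)^*F(s)\,\dd s,\qquad (TT^*)_RF(t)=U(t)\int_{s<t}U(s)^*F(s)\,\dd s.\]
As these formulae require, $s\mapsto U(s)^*x$ is taken to be strongly measurable for each $x$ in $\B_0$. We abbreviate the real interpolation space $(\B_0,\B_1)_{\theta,p}$ to $\B_{\theta,p}$ and set $\B_\theta=\B_{\theta,2}$ when $0<\theta<1$. When $\theta$ is $0$ or $1$, $\B_\theta$ is the corresponding space of the couple.

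\begin{definition}
A pair $(q,\theta)$ in $[1,\infty]\times[0,1]$ is \textit{$\sigma$-acceptable} if $0<1/q<\sigma\theta$ or if $(q,\theta)=(\infty,0)$.
\end{definition}

\begin{theorem}[Taggart, Theorem 1.4 \cite{rT08}]\label{th:main}
Suppose that (\ref{est:energy}) and (\ref{est:dispersive}) hold, and that $(q,\theta)$ and $(\tq,\tth)$ are $\sigma$-acceptable pairs with
\begin{equation}\label{eq:scaling}
\frac1q+\frac1{\tq}=\frac{\sigma}{2}(\theta+\tth).
\end{equation}
\begin{enumerate}
\item[(i)] Suppose that $1/q+1/\tq<1$, that
\begin{equation}\label{eq:theta}
(\sigma-1)(1-\theta)\leq\sigma(1-\tth),\qquad(\sigma-1)(1-\tth)\leq\sigma(1-\theta),
\end{equation}
and that $\theta,\tth<1$ if $\sigma=1$. Then
\[\norm{(TT^*)_RF}_{\st{q}{\B_\theta^*}}\lesssim\norm{F}_{\st{\tq'}{\B_{\tth}}}
\qquad\forall F\in\st{\tq'}{\B_{\tth}}\cap\st{1}{\B_0}.\]
\item[(ii)] Suppose that $q,\tq\in(1,\infty)$, that $1/q+1/\tq=1$ and that both inequalities in (\ref{eq:theta}) hold strictly. Then
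\[\norm{(TT^*)_RF}_{\st{q}{(\B_{\theta,q'})^*}}\lesssim\norm{F}_{\st{\tq'}{\B_{\tth,\tq'}}}
\qquad\forall F\in\st{\tq'}{\B_{\tth,\tq'}}\cap\st{1}{\B_0}.\]
\end{enumerate}
\end{theorem}

Following \cite{dF05}, we call (i) the \textit{nonsharp} case and (ii) the \textit{sharp} case. The sharp case contains the Keel--Tao endpoint, at which $q=\tq=2$ and $\theta=\tth=1/\sigma$.

The proof in \cite{rT08} takes the Keel--Tao theorem, endpoint included, as its input. It derives estimates local in time by complex interpolation of vector-valued spaces and the computation of a convex hull in $[0,1]^4$. These are rescaled to the squares of a Whitney decomposition of $\{s<t\}$ and summed by bilinear real interpolation, once for each case. The related results of Foschi, Vilela, R. Schippa \cite{rS16} and N. Bez, J. Cunanan and S. Lee \cite{BCL19} also rest on summing local estimates over dyadic time scales. Recently S. Hadama \cite{sH26}, adapting joint work with S. Toyoshima \cite{HT26}, found a proof without such a sum for the Keel--Tao endpoint and the couple $(L^2,L^1)$; see also \cite{MZ26}. That proof fixes two dyadic levels, cuts the time integral into a near and a far part at a point tuned to these levels, and controls the near part by absorbing the norm being estimated. It does not treat the other exponents of Theorem \ref{th:main}.

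Our purpose is to prove all of Theorem \ref{th:main} directly from the inequalities of H\"older, Young and Hardy--Littlewood--Sobolev. We place absolute values inside the usual bilinear form, which leaves a nonnegative scalar kernel $k$, and look for a factorisation
\begin{equation}\label{eq:factor}
k(s,t)\leq h(s,t)\,w(t-s),\qquad\sup_t\norm{h(\cdot,t)}_{L^{1/\delta}}<\infty,\qquad\delta=\frac\sigma2(\tth-\theta),
\end{equation}
where $\theta\leq\tth$ by symmetry. H\"older's inequality removes $h$ and what remains is a convolution. When $\theta=\tth$ and $h$ is constant, this is the classical $TT^*$ argument. In the sharp case we factorise the kernel of two atoms, and $h$ is just a power of $k$. In the nonsharp case we take $w(t)=|t|^{-\sigma\theta}$. Local estimates, rescaling, the convex hull and the Whitney decomposition all disappear, and neither a near--far cut nor an absorption argument takes their place.

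Several ingredients are classical. Lemma \ref{lem:atoms} is a form of the fundamental lemma of real interpolation \cite[Section 3.3]{BL76}. Summing over pairs of atoms by perturbing the exponents is the device of \cite[Section 5]{KT98}, and fixing the two sizes before integrating in time is also the order followed in \cite{sH26}. Lemma \ref{lem:segment} interpolates between a homogeneous estimate and the dispersive estimate, as \cite{dF05}, \cite{mV07} and \cite{rT08} do locally in time. Its summation along diagonals is the one used for bilinear maps by J.-L. Lions and J. Peetre \cite{LP64}. We prove each of these in the form needed. The contribution of this paper is the use of (\ref{eq:factor}) to treat all times at once.

Section \ref{s:prelim} contains the reduction to a positive form and three elementary lemmata. The sharp case is proved in Section \ref{s:sharp} and the nonsharp case in Section \ref{s:nonsharp}.

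\section{Some preliminaries}\label{s:prelim}

In this section we first restate Theorem \ref{th:main} in terms of a positive form. We then record an atomic decomposition, the $TT^*$ principle and a scalar inequality for kernels of the form (\ref{eq:factor}).

The norms of $\B_\theta$ and $\B_{\theta,p}$ are written $\norm{\cdot}_\theta$ and $\norm{\cdot}_{\theta,p}$, and $L^{1/\delta}$ means $L^\infty$ when $\delta=0$. A \textit{simple} function on $\R$ is measurable, takes finitely many values and vanishes off a set of finite measure. Vector-valued simple functions always take their values in $\B_0$. For strongly measurable $F,G:\R\to\B_0$, define
\[k_{F,G}(s,t)=\left|\ip{U(s)^*F(s)}{U(t)^*G(t)}\right|,\qquad
\Lambda(F,G)=\iint_{\R^2}k_{F,G}(s,t)\,\dd s\,\dd t.\]
The energy and dispersive estimates give
\begin{equation}\label{est:kernel}
k_{F,G}(s,t)\lesssim\norm{F(s)}_0\norm{G(t)}_0,\qquad
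k_{F,G}(s,t)\lesssim|t-s|^{-\sigma}\norm{F(s)}_1\norm{G(t)}_1.
\end{equation}

Let $(X,\widetilde X)$ denote $(\B_\theta,\B_{\tth})$ in the nonsharp case and $(\B_{\theta,q'},\B_{\tth,\tq'})$ in the sharp case. We shall prove that
\begin{equation}\label{est:goal}
\Lambda(F,G)\lesssim\norm{F}_{\st{\tq'}{\widetilde X}}\norm{G}_{\st{q'}{X}}
\qquad\forall\mbox{ simple }F,G.
\end{equation}
This suffices for the theorem. Indeed, any $F$ in $\st{\tq'}{\widetilde X}\cap\st{1}{\B_0}$ is almost everywhere the limit in $\B_0\cap\widetilde X$ of simple functions $F_n$ with $\norm{F_n(s)}_{\widetilde X}\leq2\norm{F(s)}_{\widetilde X}$, so (\ref{est:goal}) extends to $F$ by Fatou's lemma. Moreover
\[\int_\R\left|\ip{(TT^*)_RF(t)}{G(t)}\right|\dd t\leq\Lambda(F,G),\]
and the theorem follows on taking the supremum over simple $G$ in the unit ball of $\st{q'}{X}$. (As in \cite{KT98} and \cite{rT08}, the norm of $\st{q}{X^*}$ is computed by duality, a functional on $\B_0$ being tested on $\B_0\cap X$.)

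Since $\Lambda(F,G)=\Lambda(G,F)$ and the hypotheses of the theorem are symmetric, we may assume that $\theta\leq\tth$ whenever convenient. We then always write
\[\delta=\frac\sigma2(\tth-\theta).\]
The scaling condition (\ref{eq:scaling}) becomes
\begin{equation}\label{eq:scaling2}
\frac1q+\frac1{\tq}=\delta+\sigma\theta,\qquad\mbox{so that}\qquad
\frac1q<\sigma\theta\iff\delta<\frac1{\tq}.
\end{equation}
The first inequality of (\ref{eq:theta}) becomes
\begin{equation}\label{eq:theta2}
2\delta\leq1-\theta,
\end{equation}
and one is strict exactly when the other is.

We turn to the atomic decomposition. When $0<\theta<1$ and $1\leq p<\infty$, the norm of $\B_{\theta,p}$ is defined by
\[\norm{x}_{\theta,p}^p=\int_0^\infty\big(\tau^{-\theta}K(\tau,x)\big)^p\,\frac{\dd\tau}{\tau},\qquad
K(\tau,x)=\inf_{y}\big(\norm{x-y}_0+\tau\norm{y}_1\big).\]

\begin{definition}
An \textit{atom of size $\lambda$} is a simple function $a:\R\to\B_0\cap\B_1$ such that $\norm{a(s)}_0\leq1$ and $\norm{a(s)}_1\leq\lambda$ for all $s$.
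\end{definition}

For such an atom $K(\tau,a(s))\leq\min\{1,\tau\lambda\}$, and hence
\begin{equation}\label{est:atom}
\norm{a(s)}_\eta\lesssim\lambda^\eta\qquad\mbox{for each }\eta\in[0,1].
\end{equation}

\begin{lemma}\label{lem:atoms}
Suppose that $0<\theta<1$, $1\leq p<\infty$ and $\rho>1$. Every simple function $F:\R\to\B_0\cap\B_{\theta,p}$ has an expansion
\[F=\sum_{j\in\Z}\rho^{-j\theta}f_ja_j,\qquad\sum_{j\in\Z}f_j(s)^p\lesssim\norm{F(s)}_{\theta,p}^p\quad\forall s\in\R,\]
converging pointwise in $\B_0$, in which $f_j$ is a nonnegative simple function and $a_j$ is an atom of size $\rho^j$.
\end{lemma}

\begin{proof}
It is enough to expand each of the finitely many nonzero values $x$ of $F$. Choose an integer $N$ such that $\rho^{N\theta}\norm{x}_0\leq\norm{x}_{\theta,p}$, and put $y_N=0$ and $e_N=\norm{x}_0$. For $j>N$ choose $y_j$, necessarily in $\B_0\cap\B_1$, such that
\[e_j:=\norm{x-y_j}_0+\rho^{-j}\norm{y_j}_1\leq2K(\rho^{-j},x).\]
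As $K(\tau,x)$ is nondecreasing in $\tau$, we have $\sum_{j\geq N}(\rho^{j\theta}e_j)^p\lesssim\norm{x}_{\theta,p}^p$. In particular $e_j\to0$, so $x=\sum_{j>N}(y_j-y_{j-1})$ in $\B_0$. On the set where $F=x$, take
\[f_j=\rho^{j\theta}(e_j+e_{j-1}),\qquad a_j=\frac{y_j-y_{j-1}}{e_j+e_{j-1}}\]
when $j>N$, and take both to be zero otherwise.
\end{proof}

The next lemma is the usual $TT^*$ principle.

\begin{lemma}\label{lem:TT}
Suppose that $1<r<\infty$, that $a$ and $b$ are simple, and that $\Lambda(\phi a,\phi a)\leq M^2\norm{\phi}_{L^{r'}}^2$ for all simple scalar functions $\phi$. Then
\[\norm{k_{a,b}(\cdot,t)}_{L^r}\lesssim M\norm{b(t)}_0\qquad\forall t\in\R.\]
\end{lemma}

\begin{proof}
Since $\norm{T^*(\phi a)}_\Hi^2\leq\Lambda(\phi a,\phi a)$, the energy estimate gives
\[\left|\int_\R\phi(s)\ip{U(s)^*a(s)}{U(t)^*b(t)}\dd s\right|
=\left|\ip{T^*(\phi a)}{U(t)^*b(t)}\right|\lesssim M\norm{\phi}_{L^{r'}}\norm{b(t)}_0.\]
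Now take the supremum over $\phi$.
\end{proof}

Finally, we recall two convolution inequalities on $\R$ (see \cite[Theorems 4.2 and 4.3]{LL01}). Suppose that $1<u\leq v<\infty$ and $1+1/v=\alpha+1/u$. Young's inequality states that $\norm{w*f}_{L^v}\leq\norm{w}_{L^{1/\alpha}}\norm{f}_{L^u}$. The Hardy--Littlewood--Sobolev inequality states that $\norm{|\cdot|^{-\alpha}*f}_{L^v}\lesssim\norm{f}_{L^u}$ if $u<v$.

\begin{lemma}\label{lem:scalar}
Suppose that $q,\tq\in(1,\infty)$, $0\leq\delta<1/\tq$ and $1/q+1/\tq=\delta+\kappa\leq1$. If $f$, $g$, $h$ and $w$ are nonnegative and measurable, and $\norm{h(\cdot,t)}_{L^{1/\delta}}\leq M$ for all $t$, then
\[\iint_{\R^2}h(s,t)w(t-s)f(s)g(t)\,\dd s\,\dd t\lesssim M\norm{w}_{L^{1/\kappa}}\norm{f}_{L^{\tq'}}\norm{g}_{L^{q'}}.\]
If $1/q+1/\tq<1$ and $w(t)=|t|^{-\kappa}$, then the same holds with $\norm{w}_{L^{1/\kappa}}$ replaced by $1$.
\end{lemma}

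\begin{proof}
Put $1/p=1-\delta$. By H\"older's inequality in $s$ and then in $t$, the integral is at most
\[M\int_\R(w^p*f^p)(t)^{1/p}g(t)\,\dd t\leq M\norm{w^p*f^p}_{L^{q/p}}^{1/p}\norm{g}_{L^{q'}}.\]
The exponents $u=\tq'/p$, $v=q/p$ and $\alpha=\kappa p$ satisfy $1<u\leq v<\infty$ and $1+1/v=\alpha+1/u$, and $u<v$ if $1/q+1/\tq<1$. The two convolution inequalities now give the two assertions.
\end{proof}

\section{Proof of the sharp inhomogeneous Strichartz estimates}\label{s:sharp}

In this section we prove Theorem \ref{th:main} (ii) by estimating $\Lambda$ on a pair of atoms and summing.

Under the hypotheses of (ii), $\sigma(\theta+\tth)=2$ and so $\sigma\geq1$. The strict form of (\ref{eq:theta}) then gives $\theta,\tth<1$, whence $\sigma>1$. Acceptability gives $\theta,\tth>0$. Thus, for fixed $q$ and $\tq$, every condition on $(\theta,\tth)$ other than (\ref{eq:scaling}) is open.

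\begin{lemma}\label{lem:two atoms}
Suppose that $(q,\theta)$ and $(\tq,\tth)$ satisfy the hypotheses of Theorem \ref{th:main} (ii), and that $a$ and $b$ are atoms of sizes $\lambda$ and $\mu$. Then
\[\Lambda(fa,gb)\lesssim\lambda^{\tth}\mu^{\theta}\norm{f}_{L^{\tq'}}\norm{g}_{L^{q'}}\]
for all nonnegative simple functions $f$ and $g$.
\end{lemma}

\begin{proof}
By symmetry we may assume that $\theta\leq\tth$. Put $w_\nu(t)=\min\{1,\nu|t|^{-\sigma}\}$, so that
\begin{equation}\label{eq:w}
\int_\R w_\nu(t)^c\,\dd t=C_{c,\sigma}\,\nu^{1/\sigma}\qquad\mbox{whenever }c>1/\sigma.
\end{equation}
By (\ref{est:kernel}),
\[k_{a,a}(s,t)\lesssim w_{\lambda^2}(t-s)\qquad\mbox{and}\qquad k_{a,b}(s,t)\lesssim w_{\lambda\mu}(t-s).\]
The first bound, Young's inequality and (\ref{eq:w}) with $c=1$ show that $\Lambda(\phi a,\phi a)\lesssim\lambda^{2/\sigma}\norm{\phi}_{L^2}^2$. Hence $\norm{k_{a,b}(\cdot,t)}_{L^2}\lesssim\lambda^{1/\sigma}$ by Lemma \ref{lem:TT}.

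Since (\ref{eq:theta2}) is strict, $1-2\delta>\theta$. The second bound therefore yields the factorisation
\[k_{a,b}(s,t)\lesssim h(s,t)w(t-s),\qquad h=k_{a,b}^{2\delta},\qquad w=w_{\lambda\mu}^{1-2\delta},\]
where $h=1$ if $\delta=0$. By the $L^2$ estimate just proved, and by (\ref{eq:w}) with $c=(1-2\delta)/(\sigma\theta)$,
\[\norm{h(\cdot,t)}_{L^{1/\delta}}\lesssim\lambda^{2\delta/\sigma}=\lambda^{\tth-\theta}
\qquad\mbox{and}\qquad\norm{w}_{L^{1/(\sigma\theta)}}\lesssim(\lambda\mu)^\theta.\]
In view of (\ref{eq:scaling2}), Lemma \ref{lem:scalar} applies with $\kappa=\sigma\theta$ and completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main} (ii)]
Given simple $F$ and $G$, use Lemma \ref{lem:atoms} with $\rho=2$, and with $p=\tq'$ and $p=q'$ respectively, to write
\[F=\sum_i2^{-i\tth}f_ia_i,\qquad G=\sum_j2^{-j\theta}g_jb_j.\]
For a small positive $\epsilon$, Lemma \ref{lem:two atoms} applies to the pairs $(q,\theta\pm\epsilon)$ and $(\tq,\tth\mp\epsilon)$. Choosing the better sign for each $i$ and $j$, we obtain
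\[\Lambda(F,G)\leq\sum_{i,j}2^{-i\tth-j\theta}\Lambda(f_ia_i,g_jb_j)
\lesssim\sum_{i,j}2^{-\epsilon|i-j|}\norm{f_i}_{L^{\tq'}}\norm{g_j}_{L^{q'}}.\]
The exponents $\tq'$ and $q'$ are conjugate. By H\"older's inequality for each fixed value of $i-j$, the last sum is at most a constant times
\[\Big(\int_\R\sum_if_i(s)^{\tq'}\,\dd s\Big)^{1/\tq'}\Big(\int_\R\sum_jg_j(t)^{q'}\,\dd t\Big)^{1/q'}
\lesssim\norm{F}_{\st{\tq'}{\B_{\tth,\tq'}}}\norm{G}_{\st{q'}{\B_{\theta,q'}}}.\]
This is (\ref{est:goal}).
\end{proof}

\section{Proof of the nonsharp inhomogeneous Strichartz estimates}\label{s:nonsharp}

In this section we obtain the factorisation (\ref{eq:factor}) with $w(t)=|t|^{-\sigma\theta}$. The bound needed for the other factor is a homogeneous estimate with a weight in time.

\begin{definition}
Suppose that $0\leq\theta\leq\tth\leq1$ and $\delta=\frac\sigma2(\tth-\theta)$. We say that \textit{$W(\theta,\tth)$ holds} if
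\[\norm{\,|t-\cdot\,|^{\sigma\theta}\,k_{a,b}(\cdot,t)}_{L^{1/\delta}}\lesssim1\qquad\forall t\in\R,\]
uniformly over simple functions $a$ and $b$ with $\sup_s\norm{a(s)}_{\tth}\leq1$ and $\sup_s\norm{b(s)}_\theta\leq1$.
\end{definition}

By (\ref{est:kernel}), $W(0,0)$ and $W(1,1)$ hold. The next lemma carries the property along the segment from $(0,\eta)$ to $(1,1)$.

\begin{lemma}\label{lem:segment}
Suppose that $0\leq\eta\leq1$, $\sigma\eta\leq1$, $0<\theta<1$ and $\tth=\theta+(1-\theta)\eta$. If $W(0,\eta)$ holds then so does $W(\theta,\tth)$.
\end{lemma}

\begin{proof}
Put $1/r=\sigma\eta/2$, so that $2\leq r\leq\infty$ and $\delta=(1-\theta)/r$. Let $a$ and $b$ be as in the definition of $W(\theta,\tth)$. They have expansions
\[a=\sum_i2^{-i\theta}f_ia_i,\qquad b=\sum_j2^{-j\theta}g_jb_j\]
into simple functions such that, at every point of $\R$, $f_i,g_j\geq0$ and
\[\sum_if_i^2+\sum_jg_j^2\lesssim1,\qquad\norm{a_i}_\eta\lesssim1,\quad\norm{a_i}_1\leq2^i,\qquad\norm{b_j}_0\leq1,\quad\norm{b_j}_1\leq2^j.\]
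For $b$ this is Lemma \ref{lem:atoms}. For $a$, a single term with $i=0$ will do if $\eta=1$. If $\eta<1$, apply Lemma \ref{lem:atoms} in $\B_{\tth}$ with $\rho=2^{1/(1-\eta)}$, divide the $i$th atom by $\rho^{i\eta}$, and use (\ref{est:atom}) and the identity $\rho^{\tth-\eta}=2^\theta$.

Fix $t$ and put
\[m_j(s)=\sup_ik_{a_i,b_j}(s,t),\qquad m(s)=\Big(\sum_jg_j(t)^2m_j(s)^2\Big)^{1/2}.\]
If the supremum is restricted to $|i|\leq N$, then it equals $k_{c,b_j}(s,t)$ for the simple function $c(s)=a_{i(s)}(s)$, where $i(s)$ is the least maximising index. So $W(0,\eta)$ and monotone convergence give $\norm{m_j}_{L^r}\lesssim1$. The triangle inequality in $L^{r/2}$ then gives $\norm{m}_{L^r}\lesssim1$.

Now $k_{a_i,b_j}(s,t)\leq m_j(s)$ by definition, and $k_{a_i,b_j}(s,t)\lesssim2^{i+j}|t-s|^{-\sigma}$ by (\ref{est:kernel}). We use each bound in turn with the Cauchy--Schwarz inequality on the diagonal $i+j=n$. For $s\neq t$ this yields
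\begin{align*}
k_{a,b}(s,t)&\leq\sum_{n\in\Z}2^{-n\theta}\sum_{i+j=n}f_i(s)g_j(t)k_{a_i,b_j}(s,t)\\
&\lesssim\sum_{n\in\Z}2^{-n\theta}\min\big\{m(s),\,2^n|t-s|^{-\sigma}\big\}
\lesssim m(s)^{1-\theta}|t-s|^{-\sigma\theta},
\end{align*}
the last step being the summation of two geometric series. Since $\norm{m^{1-\theta}}_{L^{1/\delta}}=\norm{m}_{L^r}^{1-\theta}\lesssim1$, the lemma follows.
\end{proof}

\begin{proposition}\label{prop:weighted}
Suppose that $0\leq\theta\leq\tth\leq1$, that $2\delta\leq1-\theta$, and that $\tth<1$ if $\sigma=1$. Then $W(\theta,\tth)$ holds.
\end{proposition}

\begin{proof}
When $\theta=\tth$, this follows from $W(0,0)$, $W(1,1)$ and Lemma \ref{lem:segment} with $\eta=0$. Suppose that $\theta<\tth$, and put $\eta=(\tth-\theta)/(1-\theta)$ and $1/r=\sigma\eta/2$. Then $0<\eta\leq1$ and $\sigma\eta=2\delta/(1-\theta)\leq1$. By Lemma \ref{lem:segment} (or trivially, if $\theta=0$) it suffices to prove $W(0,\eta)$. By Lemma \ref{lem:TT} this follows from
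\begin{equation}\label{est:diagonal}
\Lambda(\phi a,\phi a)\lesssim\norm{\phi}_{L^{r'}}^2\qquad\mbox{whenever }\sup_s\norm{a(s)}_\eta\leq1.
\end{equation}
If $\sigma\eta<1$, we use $W(\eta,\eta)$, which is already proved. It says that $k_{a,a}(s,t)\lesssim|t-s|^{-\sigma\eta}$ almost everywhere, so (\ref{est:diagonal}) follows from the Hardy--Littlewood--Sobolev inequality. If $\sigma\eta=1$, then $r=2$, and $\eta<1$ because $\eta=1$ would force $\sigma=\tth=1$. So (\ref{est:diagonal}) follows from the sharp case of (\ref{est:goal}), proved in Section \ref{s:sharp}, with both pairs equal to $(2,\eta)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main} (i)]
We may assume that $\theta\leq\tth$. Given simple $F$ and $G$, write $F=fa$ and $G=gb$, where $f(s)=\norm{F(s)}_{\tth}$, $g(t)=\norm{G(t)}_\theta$, and $a$ and $b$ vanish where $f$ and $g$ do. By (\ref{eq:theta2}) and Proposition \ref{prop:weighted},
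\[k_{a,b}(s,t)=h(s,t)|t-s|^{-\sigma\theta}\quad(s\neq t),\qquad\mbox{where}\quad\sup_t\norm{h(\cdot,t)}_{L^{1/\delta}}\lesssim1.\]
If $\theta>0$, then $q$ and $\tq$ are finite by acceptability, and exceed $1$ because $1/q+1/\tq<1$. So (\ref{est:goal}) follows from (\ref{eq:scaling2}) and the second assertion of Lemma \ref{lem:scalar} with $\kappa=\sigma\theta$. If $\theta=0$, then $q=\infty$ and $1/\tq=\delta$, and (\ref{est:goal}) follows from H\"older's inequality in $s$.
\end{proof}

\begin{remark}
Under the hypotheses of Proposition \ref{prop:weighted}, H\"older's inequality gives a bound at each single time:
\[\norm{(TT^*)_RF(t)}_{\B_\theta^*}\lesssim
\Big(\int_\R|t-s|^{-\sigma\theta p}\norm{F(s)}_{\tth}^p\,\dd s\Big)^{1/p},\qquad\frac1p=1-\delta.\]
Suppose that $0<\sigma\theta=1/q<1/\tq'=1-\delta$, so that acceptability just fails. Then $p=\tq'$, and convolution with $|t|^{-p/q}$ maps $L^1$ to $L^{q/p,\infty}$. This recovers the weak-type estimate of Bez, Cunanan and Lee \cite[Theorem 1.1]{BCL19}.
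\end{remark}

\begin{remark}
For the free Schr\"odinger group, the pseudoconformal transformation relates $W(\theta,\tth)$ to the known Strichartz estimates for data whose Fourier transform lies in a Lebesgue space. See R. Hyakuna \cite[Section 2]{rH18} for estimates of that kind in one dimension and their use for Duhamel terms. They play no part in the proof above.
\end{remark}

\end{document}
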